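\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\crs}{\operatorname{cr}}
\newcommand{\pcr}{\operatorname{pcr}}
\newcommand{\ocr}{\operatorname{ocr}}
\newcommand{\iocr}{\operatorname{iocr}}
\newcommand{\pcd}{\operatorname{pcd}}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}

\title{An approximation scheme for the pair and odd crossing numbers of dense graphs, and continuous analogs of general crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the pair crossing number and the odd crossing number of edge-weighted graphs are continuous with respect to the cut distance, answering a question of Sol\'e-Pi. For both parameters, every large $n$-vertex graph has a drawing within $\varepsilon n^4$ of the optimum which is a blow-up of a drawing of bounded size, and such a drawing can be found deterministically in $O_\varepsilon(n^2)$ time. This gives an approximation scheme for dense graphs.

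We also show that every notion of crossing number that satisfies two mild axioms is estimable, and thus has a continuous analog for graphons. The proofs use neither separators nor uncrossing. Instead, we pass to an exchangeable limit of optimal drawings and replace edges by paths of length three whose edges all behave alike.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple. In a \textit{drawing} of a graph, the vertices are distinct points of the plane and the edges are simple curves which avoid all vertices except their endpoints. Any two edges share finitely many interior points, they cross at each of these, and no third edge passes through such a point.

The cost of a drawing can be measured in several ways. Minimizing the number of crossing points gives the \textit{crossing number} $\crs(G)$. Minimizing the number of pairs of edges that cross gives the \textit{pair crossing number} $\pcr(G)$, and minimizing the number of pairs that cross an odd number of times gives the \textit{odd crossing number} $\ocr(G)$. If only pairs of independent edges are counted, the last two become $\pcr_-(G)$ and $\iocr(G)$. All five parameters lie between $\iocr(G)$ and $\crs(G)$. Their systematic study was started by Pach and T\'oth~\cite{PT}, and it is known that $\ocr$ and $\crs$ can differ~\cite{PSS}. Many further variants are described in Schaefer's survey~\cite{survey}.

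The crossing lemma holds for $\iocr$, by the Hanani--Tutte theorem and the usual sampling argument (cf.~\cite{PT}). Hence all of these parameters are $\Theta(n^4)$ for a dense graph on $n$ vertices, and the problem is to understand the leading coefficient. For complete and complete bipartite graphs, $\crs$ was recently determined by OpenAI~\cite{OAI1,OAI2}, and Schaefer and \v Stefankovi\v c~\cite{SS} showed that $\iocr$ takes the same values. For arbitrary graphs, Fox, Pach and Suk~\cite{FPS} approximated the rectilinear crossing number up to $o(n^4)$, and Sol\'e-Pi~\cite{SP} did the same for $\crs$. The central result of~\cite{SP} is that two edge-weighted graphs at cut distance $d\geq n^{-4}$ have crossing numbers within $O(d^{1/4}n^4)$ of each other. That paper asks whether anything similar is true of other crossing numbers, and singles out the pair and monotone versions.

The argument in~\cite{SP} starts from an optimal drawing in which two edges cross at most once. Such a drawing has $O(n^4)$ crossing points, so planar separators cut it into a bounded number of small regions. This starting point is missing for $\pcr$ and $\ocr$, since removing a double crossing may increase the cost. In fact, realizing a prescribed set of crossing pairs can require exponentially many crossing points~\cite{KM}. We show that continuity holds nonetheless. In an edge-weighted graph, the weights lie in $[0,1]$ and a pair of edges is charged the product of its weights.

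\begin{theorem}\label{teo:main}
Let $\chi\in\{\pcr,\ocr,\pcr_-,\iocr\}$. For every $\varepsilon>0$ there is a $\delta>0$ such that any two edge-weighted graphs $G_1,G_2$ on the same $n$ vertices with $d_\square(G_1,G_2)\leq\delta$ satisfy
\[|\chi(G_1)-\chi(G_2)|\leq\varepsilon n^4.\]
\end{theorem}

The proof also yields a structural statement and an algorithm. Given a drawing $T$ of $K_k$ and a map $\varphi:V(G)\to[k]$, the \textit{blow-up} of $T$ along $\varphi$ is the drawing of $G$ in which each vertex $v$ is placed next to $\varphi(v)$ and the edges follow those of $T$.

\begin{theorem}\label{teo:algorithm}
Let $\chi\in\{\pcr,\ocr,\pcr_-,\iocr\}$. There is a deterministic algorithm with the following property. Given $\varepsilon>0$ and a graph $G$ whose order $n$ is sufficiently large in terms of $\varepsilon$, it computes in $O_\varepsilon(n^2)$ time a drawing $T$ of $K_k$, a map $\varphi:V(G)\to[k]$ and a number $Q$ such that
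\[\chi(G)\leq(\text{cost of the blow-up of $T$ along $\varphi$})\leq Q\leq\chi(G)+\varepsilon n^4.\]
Both $k$ and the number of crossing points of $T$ are bounded in terms of $\varepsilon$ alone.
\end{theorem}

For dense graphs this is a $(1+\varepsilon)$-approximation. It also shows that, at a price of $\varepsilon n^4$, no two edges ever need to cross more than $O_\varepsilon(1)$ times. Theorem~\ref{teo:main} has further consequences, which appear in Section~\ref{sec:graphons}. The pair crossing density proposed in~\cite{SP} is the correct limit of $\pcr$. Moreover, on quasi-random graphs of density $p$, every parameter between $\iocr$ and $\crs$ equals $(p^2/64+o(1))n^4$.

Our last theorem requires no geometry. A \textit{crossing rule}, defined in Section~\ref{sec:rules}, specifies which sets of pairs of edges may be the crossing pairs of a graph. It must be hereditary, and adding an edge must change the minimum by $O(n^2)$. The ordinary, rectilinear, monotone and $k$-page crossing numbers all arise from crossing rules.

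\begin{theorem}\label{teo:rules}
For every crossing rule $\R$, the parameter $\chi_\R(G)/|V(G)|^4$ is estimable. There is a graphon parameter $L$, continuous with respect to the cut distance, such that $\chi_\R(G_n)/|V(G_n)|^4\to L(W)$ whenever $G_n\to W$ and $|V(G_n)|\to\infty$.
\end{theorem}

This contains the estimability results of~\cite{FPS,SP} and settles the monotone case for unweighted graphs. In one respect we obtain less than those papers do: we use compactness, and so we have no explicit dependence on $\varepsilon$.

Theorem~\ref{teo:rules} is close in spirit to the testability of hereditary hypergraph properties~\cite{RS,AT} and to nondeterministic property testing~\cite{LV}. Studying such questions through exchangeable arrays follows Austin and Tao~\cite{AT}. Our use of small perturbations of the labels is akin to the use of density points by Elek and Szegedy~\cite{ES}. Blow-ups of drawings and the use of weak regularity come from~\cite{FPS,SP}. The main new ingredient is Lemma~\ref{teo:decoupling}, which is topological and has no counterpart for general rules.

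\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and the results we quote. In Section~\ref{sec:limit} we construct a limit of optimal drawings and prove Theorem~\ref{teo:rules}. Theorems~\ref{teo:main} and~\ref{teo:algorithm} are proved in Section~\ref{sec:pair}. Section~\ref{sec:graphons} deals with graphons and random graphs, and Section~\ref{sec:final} lists some questions.

\section{Preliminaries}\label{sec:prelim}

We write $(n)_4=n(n-1)(n-2)(n-3)$. Thus $K_n$ has $(n)_4/8$ pairs of independent edges.

\subsection{Crossing rules}\label{sec:rules}

A \textit{pattern} is a pair $(G,C)$, where $G$ is a graph and $C$ is a set of unordered pairs of independent edges of $G$. Its \textit{restriction} to $S\subseteq V(G)$ consists of $G[S]$ and those pairs in $C$ whose four endpoints lie in $S$. Let $\R$ be a class of patterns which is closed under isomorphism and contains at least one pattern for each graph. Put
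\[\chi_\R(G)=\min\{|C|:(G,C)\in\R\}.\]
We call $\R$ a \textit{crossing rule} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item $\R$ is closed under restriction.
\item There is a constant $M$ such that $|\chi_\R(G)-\chi_\R(G')|\leq Mn^2$ whenever $G$ and $G'$ are graphs on the same $n$ vertices that differ in one edge.
\end{enumerate}

Each drawing has a \textit{pair pattern}, formed by the independent pairs that cross, and an \textit{odd pattern}, formed by those that cross an odd number of times. The pair patterns of all drawings form a crossing rule, the \textit{pair rule}, whose parameter is $\pcr_-$. Likewise, the odd patterns form the \textit{odd rule}, whose parameter is $\iocr$. Straight-line drawings and $k$-page drawings give crossing rules in the same manner.

For the ordinary and monotone crossing numbers, take the patterns of those (monotone) drawings in which any two edges have at most one common point. Optimal drawings are of this kind. Property (R2) is the standard fact that a new edge can be added to an optimal drawing so that it crosses each old edge at most once. Indeed, if a cheapest route met an old edge twice, then one of the two curves could be improved by following the other.

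For the pair and odd rules, and for an edge-weighted graph $G$ on $n$ vertices, we define
\[\chi_\R(G)=\min_{(K_n,C)\in\R}\ \sum_{\{e,f\}\in C}w_G(e)w_G(f),\]
where non-edges have weight $0$. Every drawing extends to a drawing of $K_n$, so this agrees with the previous definition for unweighted graphs. The weighted versions of $\pcr$ and $\ocr$ also charge adjacent pairs, of which there are fewer than $n^3$.

For both rules, the following problem is decidable: given a pattern $(G,C)$, is there a $C'\subseteq C$ with $(G,C')\in\R$? For the pair rule this is the weak realizability problem~\cite{SSS}. For the odd rule it is a question of linear algebra over $\mathbb F_2$~\cite{PT}. When the answer is positive, a suitable drawing can be found by exhaustive search.

\subsection{Cut distance and graphons}

We follow the notation of~\cite{Lovasz}. A \textit{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The \textit{cut norm} is $\|W\|_\square=\sup_{S,T}|\int_{S\times T}W|$. The \textit{cut distance} $\delta_\square(W,W')$ is the infimum of $\|W-W''\|_\square$ over all $W''$ obtained from $W'$ by a measure preserving bijection of $[0,1]$.

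An edge-weighted graph $G$ on $[n]$ gives a graphon $W_G$, which equals $w_G(u,v)$ on $I_u\times I_v$. Here $I_1,\dots,I_n$ are consecutive intervals of length $1/n$. We set $d_\square(G_1,G_2)=\|W_{G_1}-W_{G_2}\|_\square$. The random graph $\mathbb G(k,W)$ on $[k]$ is obtained by choosing $x_1,\dots,x_k\in[0,1]$ independently and uniformly, and joining $i$ and $j$ with probability $W(x_i,x_j)$. Given $x=(x_1,\dots,x_k)$, it equals a graph $F$ with probability
\[p_F^W(x)=\prod_{ij\in E(F)}W(x_i,x_j)\prod_{ij\notin E(F)}(1-W(x_i,x_j)).\]
We use the following facts, which can be found in~\cite{BCLSV,Lovasz}.
\begin{enumerate}[label=(G\arabic*)]
\item The space of graphons is compact with respect to $\delta_\square$. Two graphons with the same homomorphism densities are at distance $0$.
\item If $F$ has $k$ vertices and $B$ is a product of $k$ measurable subsets of $[0,1]$, then $|\int_B(p_F^W-p_F^{W'})|\leq\binom k2\|W-W'\|_\square$.
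\item If $G_n\to W$ and $|V(G_n)|\to\infty$, then the vertices can be ordered so that $\|W_{G_n}-W\|_\square\to0$.
\item A bounded graph parameter is \textit{estimable} (that is, it can be approximated with high probability from a random induced subgraph of bounded order) if and only if it converges along every convergent sequence of graphs whose orders tend to infinity. The limit is then a continuous function of the limit graphon.
\end{enumerate}
We also need the algorithmic Frieze--Kannan lemma of Dellamonica et al.~\cite{DKMRS}. Given $\delta>0$ and an $n$-vertex graph $G$, it finds deterministically, in $O_\delta(n^2)$ time, a partition of $V(G)$ into $O_\delta(1)$ parts such that averaging $W_G$ over the pairs of parts changes it by at most $\delta$ in cut norm.

\subsection{Exchangeable arrays}

A \textit{labeling} $\xi$ of a set $V$ assigns a number $\xi_S\in[0,1]$ to each nonempty $S\subseteq V$ with $|S|\leq4$. For distinct $v_1,\dots,v_r\in V$ with $r\leq4$, we write $\xi[v_1,\dots,v_r]$ for the list of the labels of the sets $\{v_i:i\in I\}$, where $I$ runs through the nonempty subsets of $[r]$ in a fixed order. This list has $3$ entries when $r=2$ and $15$ entries when $r=4$.

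We shall use this form of the Aldous--Hoover theorem; see~\cite[Theorem 7.22]{Kallenberg}.

\begin{theorem}\label{teo:AH}
Let $A(u,v)$ and $C(u,v,w,z)$ be $\{0,1\}$-valued random variables indexed by tuples of distinct positive integers. Suppose that their joint distribution is invariant under all finite permutations of $\mathbb N$. Then there are measurable functions $a$ and $c$ such that $(A,C)$ has the same distribution as
\[\big(a(\alpha,\xi[u,v]),\ c(\alpha,\xi[u,v,w,z])\big),\]
where $\alpha$ and the labels $\xi_S$ are independent and uniform in $[0,1]$.
\end{theorem}

\section{Estimating general crossing numbers}\label{sec:limit}

Throughout this section $\R$ is a crossing rule and $\chi=\chi_\R$.

\subsection{A limit of optimal patterns}

For a graphon $W$ and $k\geq4$, let
\[L_k(W)=\frac{\E[\chi(\mathbb G(k,W))]}{(k)_4}\in[0,1/8].\]
Restricting an optimal pattern of an $n$-vertex graph $G$ to a uniformly random set $S$ of $k\leq n$ vertices gives
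\begin{equation}\label{eq:sampling}
\frac{\E[\chi(G[S])]}{(k)_4}\leq\frac{\chi(G)}{(n)_4}.
\end{equation}
Therefore $L_k(W)$ is nondecreasing in $k$, and we denote its limit by $L(W)$. By (G2), each $L_k$ is $2^{k^2}$-Lipschitz with respect to $\delta_\square$.

\begin{lemma}\label{teo:representation}
For every graphon $W$ there are measurable functions $a:[0,1]^3\to\{0,1\}$ and $c:[0,1]^{15}\to\{0,1\}$ with the following properties.
\begin{enumerate}[label=(\Roman*)]
\item For every finite set $V$ and almost every labeling $\xi$ of $V$, the conditions
\[uv\in E(G_\xi)\iff a(\xi[u,v])=1,\qquad\{uv,wz\}\in C_\xi\iff c(\xi[u,v,w,z])=1\]
consistently define a pattern $(G_\xi,C_\xi)$, and this pattern belongs to $\R$.
\item The graphon $W^*(x,y)=\int_0^1a(x,y,s)\,ds$, where $s$ is the label of the pair, satisfies $\delta_\square(W,W^*)=0$.
\item $\int c\leq8L(W)$.
\end{enumerate}
\end{lemma}

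The word ``consistently'' includes two assertions: the order in which the endpoints and the edges are listed does not matter, and $c$ vanishes unless $uv$ and $wz$ are both edges.

\begin{proof}
Fix an optimal pattern for each graph on $[n]$. Take the one that corresponds to $\mathbb G(n,W)$ and apply a uniformly random permutation of $[n]$ to it. The result is a random pattern in $\R$ whose distribution is permutation invariant and whose graph is distributed as $\mathbb G(n,W)$. It contains the pair $\{12,34\}$ with probability $8L_n(W)$.

There are finitely many patterns on $[k]$. By a diagonal argument, we can pass to a subsequence along which the restrictions to $[k]$ converge in distribution for every $k$. The limits define an array $(A,C)$ as in Theorem~\ref{teo:AH}. By (R1), its restrictions to finite sets are almost surely in $\R$. Also, $A$ restricted to $[k]$ is distributed as $\mathbb G(k,W)$, and $\E[C(1,2,3,4)]=8L(W)$.

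Apply Theorem~\ref{teo:AH}. By Fubini's theorem, $a(\alpha,\cdot)$ and $c(\alpha,\cdot)$ satisfy (I) for almost every $\alpha$. Let $W_\alpha$ be the graphon defined by $a(\alpha,\cdot)$. As $k\to\infty$, the homomorphism density of any fixed graph $F$ in the restriction of $A$ to $[k]$ converges in probability to $t(F,W)$. Conditionally on $\alpha$, it converges to $t(F,W_\alpha)$. Hence these two numbers agree for all $F$ and almost every $\alpha$, and (G1) gives (II). Finally, (III) holds with equality on average over $\alpha$, so it holds on a set of positive measure. Fix an $\alpha$ that satisfies all three properties.
\end{proof}

Property (I) will be used in the following way. Whenever a random labeling has a distribution that is absolutely continuous with respect to Lebesgue measure, it defines a pattern in $\R$ almost surely. In particular, we may confine vertex labels to intervals, and we may condition pairs on being edges or non-edges, provided that these events have positive probability.

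\subsection{Proof of Theorem~\ref{teo:rules}}

Let $G$ range over a sequence of graphs that converges to $W$ and whose orders $n$ tend to infinity. By (G4), it is enough to show that $\chi(G)/n^4\to L(W)$. For fixed $k$, the left side of~\eqref{eq:sampling} tends to $L_k(W)$. Thus $\liminf\chi(G)/n^4\geq L(W)$.

For the upper bound, take $a$, $c$ and $W^*$ from Lemma~\ref{teo:representation}. By (G3), we may assume that $V(G)=[n]$ and $\|W_G-W^*\|_\square\to0$. Bounded measurable functions can be approximated in $L^1$ by linear combinations of indicators of boxes. So (G2) shows that
\begin{equation}\label{eq:weak}
\int g\,p_F^{W_G}\longrightarrow\int g\,p_F^{W^*}
\end{equation}
for every graph $F$ on $[k]$ and every bounded measurable $g:[0,1]^k\to\mathbb R$.

Choose $x_v\in I_v$ independently and uniformly. Call a pair $uv$ \textit{bad} if it is an edge of $G$ and $W^*(x_u,x_v)=0$, or if it is a non-edge and $W^*(x_u,x_v)=1$. Apply~\eqref{eq:weak} with $k=2$ to the indicators of $\{W^*=0\}$ and $\{W^*=1\}$. This shows that the number $b$ of bad pairs satisfies $\E[b]=o(n^2)$. Let $G'$ be obtained from $G$ by switching the status of every bad pair.

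Now complete $\xi_v=x_v$ to a labeling of $[n]$. Each pair receives a uniform label, conditioned on $a(\xi[u,v])$ being $1$ if $uv\in E(G')$ and $0$ otherwise. By the definition of $G'$, we are conditioning on an event of positive probability. Larger sets receive uniform labels, and all these choices are independent given the $x_v$. The resulting distribution is absolutely continuous, so $(G',C_\xi)\in\R$ almost surely. By (R2),
\[\chi(G)\leq|C_\xi|+Mn^2b.\]

For a graph $F$ on $[4]$ and $x\in[0,1]^4$, let $g_F(x)$ be the probability that $c(\xi[1,2,3,4])=1$ for a uniform labeling of $[4]$, conditioned on the vertex labels being $x$ and on $G_\xi=F$. If $p_F^{W^*}(x)=0$, put $g_F(x)=0$. Consider a quadruple of distinct vertices which contains no bad pair and induces $F$ in $G$. Given the vertex labels, it contributes a pair to $C_\xi$ with probability $g_F$. Only $O(n^2b)$ quadruples contain a bad pair. Therefore, by~\eqref{eq:weak} and (III),
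\[\frac{\E|C_\xi|}{n^4}\leq\frac18\sum_F\int g_F\,p_F^{W_G}+o(1)=\frac18\sum_F\int g_F\,p_F^{W^*}+o(1)=\frac18\int c+o(1)\leq L(W)+o(1).\]
Hence $\limsup\chi(G)/n^4\leq L(W)$, as required.\qed

\medskip
\noindent\textit{Remark.} Theorem~\ref{teo:main} does not follow from the axioms. Consider the rule in which two independent edges must belong to $C$ whenever a third edge joins them. The random graph $G(n,p)$ then has $\chi\sim p^2(1-(1-p)^4)n^4/8$. On the other hand, $K_n$ with all weights equal to $p$ has $\chi\sim p^2n^4/8$, and these two graphs are close in cut distance. The trouble is that the label of a pair $uw$ plays two roles. It decides whether $uw$ is an edge, and it also helps to decide whether $uv$ crosses $wz$. We must show that actual drawings gain nothing from a correlation between these roles.

\section{Estimating the pair and odd crossing numbers}\label{sec:pair}

From now on, $\R$ is the pair rule or the odd rule, and $\chi=\chi_\R$.

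\subsection{Separating the two roles of a label}

Fix a graphon $W$, functions $a$ and $c$ as in Lemma~\ref{teo:representation}, and an integer $k\geq4$. A \textit{split labeling} $\eta$ of $[k]$ assigns a number in $[0,1]$ to each of the following \textit{names}, where $i,j,l,m$ denote distinct elements of $[k]$:
\[(i),\qquad(ij),\qquad(i|l),\qquad(ij|l),\qquad(ij|lm).\]
We make the identifications $ij=ji$, $(i|l)=(l|i)$ and $(ij|lm)=(lm|ij)$. Each pair thus has two labels: $\eta_{(ij)}$ for its role as an edge, and $\eta_{(i|j)}$ for its role as a link between two other edges.

Let $\eta[ij]=(\eta_{(i)},\eta_{(j)},\eta_{(ij)})$. We define $\eta[ij,lm]$ in the same way as $\xi[i,j,l,m]$, using these labels for the $15$ subsets:
\begin{itemize}
\item the four singletons use $(i),(j),(l),(m)$;
\item the pairs $\{i,j\}$ and $\{l,m\}$ use $(ij)$ and $(lm)$;
\item the other four pairs use $(i|l),(i|m),(j|l),(j|m)$;
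\item the four triples use $(ij|l),(ij|m),(lm|i),(lm|j)$, and the whole set uses $(ij|lm)$.
\end{itemize}
These $15$ names are distinct. By (I), for almost every $\eta$ the conditions
\[ij\in E(G_\eta)\iff a(\eta[ij])=1,\qquad\{ij,lm\}\in C_\eta\iff c(\eta[ij,lm])=1\]
consistently define a pattern on $[k]$. It is not clear that this pattern comes from a drawing, because ordinary labelings correspond to a null set of split labelings.

\begin{lemma}\label{teo:decoupling}
For almost every split labeling $\eta$, we have $(G_\eta,C_\eta)\in\R$.
\end{lemma}

\begin{proof}
Let $H$ be the graph obtained from $K_k$ by replacing each edge $ij$ with a path
\[P_{ij}:\quad i,\ j^{\,i},\ i^{\,j},\ j,\]
where $j^{\,i}$ and $i^{\,j}$ are new vertices. We say that $i$ and all the vertices $i^{\,j}$ have \textit{base} $i$. Each of the three edges of $P_{ij}$ joins a vertex with base $i$ to a vertex with base $j$.

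Suppose that $\{i,j\}\cap\{l,m\}=\emptyset$. Then $P_{ij}$ and $P_{lm}$ are vertex-disjoint, and no edge of $H$ joins them. Let $uv$ be an edge of $P_{ij}$ and $wz$ an edge of $P_{lm}$, where $u,v,w,z$ have bases $i,j,l,m$, respectively. We call such a quadruple $(u,v,w,z)$, and each of its nonempty subsets $S$, \textit{relevant}. Give $S$ the name that the corresponding subset of $\{i,j,l,m\}$ uses in $\eta[ij,lm]$, and denote this name by $\nu(S)$. The only edges of $H$ inside $\{u,v,w,z\}$ are $uv$ and $wz$. Hence $\nu(S)$ can be read off from the bases of the elements of $S$ and the edges of $H[S]$. In particular, it does not depend on the quadruple. Since $k\geq4$, all vertices and edges of $H$ are relevant.

Choose $\eta$ uniformly at random. Let $\theta_S$, for $S\subseteq V(H)$ with $1\leq|S|\leq4$, be independent uniform elements of $[0,1]$ that are also independent of $\eta$. For $t\in(0,1)$, define a labeling of $V(H)$ by
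\[\xi_S=\begin{cases}\eta_{\nu(S)}+t\,\theta_S\pmod1&\text{if $S$ is relevant,}\\ \theta_S&\text{otherwise.}\end{cases}\]
For each value of $\eta$, the distribution of $\xi$ is absolutely continuous. By (I), we have $(G_\xi,C_\xi)\in\R$ almost surely.

We say that $\xi$ is \textit{faithful} if, with the notation above,
\[a(\xi[u,v])=a(\eta[ij])\qquad\text{and}\qquad c(\xi[u,v,w,z])=c(\eta[ij,lm])\]
for every relevant quadruple. The vector $\eta[ij,lm]$ is uniform on the torus $(\mathbb R/\mathbb Z)^{15}$. The vector $\xi[u,v,w,z]$ is its translate by an independent vector with entries in $[0,t]$. Thus, the second equation fails with probability at most
\[\sup_{h\in[0,t]^{15}}\|c(\cdot+h)-c\|_1.\]
This tends to $0$ with $t$, because translation is continuous in $L^1$. The same reasoning applies to $a$. There are finitely many relevant quadruples, so the probability that $\xi$ is faithful tends to $1$ as $t\to0$.

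We claim that $(G_\eta,C_\eta)\in\R$ whenever $\xi$ is faithful and $(G_\xi,C_\xi)\in\R$. The lemma follows from this claim by letting $t\to0$, since the distribution of $\eta$ does not depend on $t$.

To prove the claim, take a drawing of $G_\xi$ with pattern $C_\xi$. For each $ij\in E(G_\eta)$, all three edges of $P_{ij}$ belong to $G_\xi$. Keep these paths, delete all other edges, and erase the vertices outside $[k]$. Each remaining path becomes a curve $\gamma_{ij}$ from $i$ to $j$ that meets no other vertex.

Let $ij$ and $lm$ be independent edges of $G_\eta$. By faithfulness, the nine pairs formed by an edge of $P_{ij}$ and an edge of $P_{lm}$ all belong to $C_\xi$ if $\{ij,lm\}\in C_\eta$. Otherwise, none of them does. For the pair rule, it follows that $\gamma_{ij}$ and $\gamma_{lm}$ cross if and only if $\{ij,lm\}\in C_\eta$. For the odd rule, the number of crossings between these curves is a sum of nine integers of the same parity. So it is odd if and only if $\{ij,lm\}\in C_\eta$.

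The curve $\gamma_{ij}$ may still cross itself. At such a point, reconnect the strands so that the loop is traversed in the opposite direction, and pull them slightly apart. The result is a single curve with one self-crossing fewer, and its crossings with the other curves are unchanged. Repeating this step, we arrive at a drawing of $G_\eta$ with pattern $C_\eta$.
\end{proof}

\subsection{Blow-ups of bounded drawings}

Let $T$ be a drawing of $K_k$, which we may take to be polygonal. For $i,j,l,m\in[k]$, put $c_T(i,j,l,m)=0$ if the four indices are distinct and $\{ij,lm\}$ is not in the pattern of $T$. Put $c_T(i,j,l,m)=1$ in all other cases. For a nonnegative $k\times k$ matrix $X$ whose entries add up to at most $1$, define
\[q_T(X)=\frac18\sum_{i,j,l,m}c_T(i,j,l,m)X_{ij}X_{lm}.\]
Any two such matrices satisfy
\begin{equation}\label{eq:lipschitz}
|q_T(X)-q_T(X')|\leq\frac14\sum_{i,j}|X_{ij}-X'_{ij}|.
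\end{equation}
Given a graphon $W$ and a measurable map $\varphi:[0,1]\to[k]$, let $X(W,\varphi)_{ij}$ be the integral of $W$ over $\varphi^{-1}(i)\times\varphi^{-1}(j)$. Set
\[U_k(W)=\inf_{T,\varphi}q_T(X(W,\varphi)).\]
Adding an unused vertex to $T$ shows that $U_k$ is nonincreasing in $k$, and we call its limit $U$. The function $U_k$ is unchanged by measure preserving bijections of $[0,1]$. By~\eqref{eq:lipschitz}, it is therefore $k^2$-Lipschitz with respect to $\delta_\square$.

We now describe the blow-up of $T$ along a map $\varphi:V(G)\to[k]$ more precisely. Place the vertices of $\varphi^{-1}(i)$ in general position in a small disk around $i$. An edge with both endpoints in one disk is a segment. Any other edge follows its own parallel copy of the corresponding edge of $T$, and it is completed by a segment in each of the two disks. If two edges have their endpoints in four different disks, then they cross exactly as often as the corresponding edges of $T$. Regard $\varphi$ as a function on $[0,1]$ that is constant on each $I_v$. Then the independent pairs of the blow-up cost at most
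\begin{equation}\label{eq:blowup}
n^4q_T(X(W_G,\varphi)).
\end{equation}

\begin{lemma}\label{teo:sandwich}
Every edge-weighted graph $G$ on $n\geq4$ vertices satisfies
\[L_k(W_G)-O(k^2/n)\leq\frac{\chi(G)}{n^4}\leq U_k(W_G).\]
Moreover, $L(W)\leq U(W)$ for every graphon $W$.
\end{lemma}

\begin{proof}
We can generate $\mathbb G(k,W_G)$ by sampling $k$ vertices of $G$ with replacement, and keeping each pair with probability equal to its weight. The sampled vertices are distinct with probability at least $1-k^2/n$. In that case, we use the drawing inherited from an optimal drawing of $G$, whose expected cost is $\chi(G)(k)_4/(n)_4$. Since $\chi(G)/(n)_4=\chi(G)/n^4+O(1/n)$, the first inequality follows.

Next, fix $T$ and a measurable $\varphi:[0,1]\to[k]$. Choose $x_v\in I_v$ independently and uniformly, and blow up $T$ along $v\mapsto\varphi(x_v)$. Only quadruples of distinct vertices contribute to the cost, so its expectation is at most $n^4q_T(X(W_G,\varphi))$. This proves the second inequality.

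Finally, draw $\mathbb G(n,W)$ by blowing up $T$ along $v\mapsto\varphi(x_v)$, where the $x_v$ are now the points that generate the graph. This gives $L_n(W)\leq q_T(X(W,\varphi))$ for all $n$, $T$ and $\varphi$.
\end{proof}

The two bounds in Lemma~\ref{teo:sandwich} have opposite origins: the lower one comes from small subgraphs, and the upper one from small drawings. Lemma~\ref{teo:decoupling} implies that they meet.

\begin{theorem}\label{teo:duality}
We have $L(W)=U(W)$ for every graphon $W$. Furthermore, for every $\varepsilon>0$ there is a $k$ such that $U_k(W)\leq L_k(W)+\varepsilon$ for all graphons $W$.
\end{theorem}

\begin{proof}
Take $a$, $c$ and $W^*$ from Lemma~\ref{teo:representation}. By (II), we have $U(W)=U(W^*)$. For $x\in[0,1]^4$, let $g(x)$ be the average of $c$ over the eleven remaining labels when the vertex labels are $x$. Thus $\int g\leq8L(W)$.

Fix $k$, split $[0,1]$ into consecutive intervals $I_1,\dots,I_k$ of length $1/k$, and let $\varphi$ equal $i$ on $I_i$. We choose a random split labeling as follows. The vertex labels $\eta_{(i)}=x_i$ are independent and uniform in $I_i$. If $W^*(x_i,x_j)>0$, then $\eta_{(ij)}$ is uniform conditioned on $a(\eta[ij])=1$. All other labels are uniform, and all choices are independent given the $x_i$.

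This distribution is absolutely continuous. By Lemma~\ref{teo:decoupling}, there is almost surely a drawing of $G_\eta$ with pattern $C_\eta$. Extend it to a drawing $T$ of $K_k$. We make this choice as a function of $(G_\eta,C_\eta)$, so that $T$ takes finitely many values. Every pair with $W^*(x_i,x_j)>0$ is already an edge of $G_\eta$.

Let $i,j,l,m$ be distinct. Given the vertex labels, the only entries of $\eta[ij,lm]$ that have been conditioned are $\eta_{(ij)}$ and $\eta_{(lm)}$. \emph{The four labels $\eta_{(i|l)},\eta_{(i|m)},\eta_{(j|l)},\eta_{(j|m)}$ remain uniform}, although the corresponding pairs may have been forced to be edges. Since $c$ vanishes almost everywhere unless $ij$ and $lm$ are both edges, we almost surely have
\begin{equation}\label{eq:expectation}
W^*(x_i,x_j)\,W^*(x_l,x_m)\,\E[c_T(i,j,l,m)\mid x_1,\dots,x_k]=g(x_i,x_j,x_l,x_m).
\end{equation}
If one of the two weights is $0$, then both sides vanish.

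Let $X'$ be the matrix with $X'_{ij}=W^*(x_i,x_j)/k^2$ for $i\neq j$ and with zeros on the diagonal. At most $6k^3$ quadruples of indices contain a repetition. So~\eqref{eq:expectation} and $g\geq0$ give
\[\E[q_T(X')]\leq\frac18\int g+\frac1k\leq L(W)+\frac1k.\]
Let $W^*_k$ be obtained by averaging $W^*$ over each square $I_i\times I_j$. Then
\[\E\sum_{i,j}|X(W^*,\varphi)_{ij}-X'_{ij}|\leq\|W^*-W^*_k\|_1+\frac1k,\]
and this tends to $0$ as $k\to\infty$. By~\eqref{eq:lipschitz},
\[U_k(W^*)\leq\E[q_T(X(W^*,\varphi))]\leq L(W)+o(1).\]
Thus $U(W)\leq L(W)$, and Lemma~\ref{teo:sandwich} gives equality.

The functions $U_k-L_k$ are continuous, nonincreasing in $k$, and converge pointwise to $0$. The space of graphons is compact, so the convergence is uniform by Dini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Suppose first that $\chi$ is $\pcr_-$ or $\iocr$. Choose $k$ by applying Theorem~\ref{teo:duality} with $\varepsilon/4$. By Lemma~\ref{teo:sandwich},
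\[\frac{\chi(G_1)}{n^4}\leq U_k(W_{G_1})\leq U_k(W_{G_2})+k^2\delta\leq L_k(W_{G_2})+\frac\varepsilon4+k^2\delta\leq\frac{\chi(G_2)}{n^4}+\frac\varepsilon4+k^2\delta+O(k^2/n).\]
The same holds with $G_1$ and $G_2$ exchanged. Charging adjacent pairs changes each parameter by less than $n^3$. So all four cases follow when $\delta\leq\varepsilon/(4k^2)$ and $n$ exceeds some $n_0(\varepsilon)$.

If $n\leq n_0$, we require also that $\delta\leq\varepsilon/n_0^2$. Corresponding weights of $G_1$ and $G_2$ then differ by at most $\varepsilon$. Hence the cost of any fixed drawing changes by at most $\varepsilon n^4$.
\end{proof}

\subsection{The algorithm}

We now prove Theorem~\ref{teo:algorithm}. The algorithm does not need to know the integer $k$ from Theorem~\ref{teo:duality}, because it computes both bounds and waits until they are close. Put $\gamma=\varepsilon/10$, and perform the following steps for $k=4,5,\dots$

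\begin{enumerate}
\item Find a Frieze--Kannan partition $\mathcal P$ of $G$ whose averaged graphon $W'$ satisfies $\|W_G-W'\|_\square\leq\gamma2^{-k^2}$.

\item Compute $\chi(F)$ for every graph $F$ on $[k]$, and use these values to compute $\ell=L_k(W')$. Also, find one drawing $T$ for each inclusion-minimal pattern of $K_k$ in $\R$. Both tasks are possible by Section~\ref{sec:rules}.

\item Let $s=\lceil k/\gamma\rceil$. Go through these drawings $T$, and through all ways of distributing each part of $\mathcal P$ among $k$ classes in proportions that are multiples of $1/s$. The proportions determine a matrix $X(W',\cdot)$. Let $u$ be the least value of $q_T$ that occurs.

\item If $u>\ell+2\gamma$, continue with the next $k$. Otherwise, distribute the vertices of each part according to the optimal proportions, rounded to integers. Output the optimal $T$, the resulting map $\varphi$, and $Q=n^4q_T(X(W_G,\varphi))+n^3$.
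\end{enumerate}

\begin{proof}[Proof of Correctness]
Rounding arbitrary proportions to multiples of $1/s$ reassigns a set of measure at most $k/s$. By~\eqref{eq:lipschitz}, this gives $u\leq U_k(W')+\gamma$. Hence the algorithm stops, at the latest, at the value of $k$ given by Theorem~\ref{teo:duality} for $\gamma$. Until then, Step 1 and the computation of $Q$ take $O_\varepsilon(n^2)$ time. Everything else involves objects whose size is bounded in terms of $\varepsilon$, apart from numbers with $O_\varepsilon(\log n)$ bits.

By~\eqref{eq:blowup}, the cost of the blow-up is at most $Q$, even if adjacent pairs are charged. The rounding in Step 4 affects $O_\varepsilon(1)$ vertices. Using~\eqref{eq:lipschitz}, the Lipschitz bound for $L_k$, and Lemma~\ref{teo:sandwich}, we obtain
\[\frac Q{n^4}\leq u+\gamma+o(1)\leq\ell+3\gamma+o(1)\leq L_k(W_G)+4\gamma+o(1)\leq\frac{\chi(G)}{n^4}+4\gamma+o(1),\]
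where the error terms are $O_\varepsilon(1/n)$. This proves the theorem for $\pcr_-$ and $\iocr$. It follows for $\pcr$ and $\ocr$ as well, since $\pcr_-\leq\pcr$ and $\iocr\leq\ocr$.
\end{proof}

\section{Pair and odd crossing densities of graphons}\label{sec:graphons}

\subsection{The pair crossing density}

The following definition was suggested in~\cite{SP}. A \textit{graphon drawing} $\mathcal D$ assigns a point $\mathcal D(x)$ of the plane to each $x\in[0,1]$. To each pair $(x,y)$, it assigns a simple or constant curve $\mathcal D(x,y)$ from $\mathcal D(x)$ to $\mathcal D(y)$, where $\mathcal D(y,x)$ is the reverse of $\mathcal D(x,y)$. Let $I_{\mathcal D}(x_1,x_2,x_3,x_4)$ be $1$ if $\mathcal D(x_1,x_2)$ and $\mathcal D(x_3,x_4)$ have a common point, and $0$ otherwise. The \textit{pair crossing density} of $W$ is
\[\pcd(W)=\inf_{\mathcal D}\frac18\int_{[0,1]^4}W(x_1,x_2)W(x_3,x_4)I_{\mathcal D}(x_1,x_2,x_3,x_4)\,dx,\]
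where the infimum runs over the drawings for which $I_{\mathcal D}$ is measurable.

\begin{theorem}\label{teo:pcd}
The parameter $\pcd$ is continuous with respect to $\delta_\square$. If $G_1,G_2,\dots$ are edge-weighted graphs that converge to $W$ and whose orders tend to infinity, then
\[\lim_{n\to\infty}\frac{\pcr(G_n)}{|V(G_n)|^4}=\pcd(W).\]
\end{theorem}

\begin{proof}
We work with the pair rule. A drawing $T$ of $K_k$ and a measurable map $\varphi:[0,1]\to[k]$ define a graphon drawing: $\mathcal D(x,y)$ is the edge of $T$ from $\varphi(x)$ to $\varphi(y)$, or a constant curve if these coincide. Its function $I_{\mathcal D}$ is measurable and at most $c_T\circ\varphi$. Hence $\pcd(W)\leq U(W)$.

Conversely, any graphon drawing provides curves for the edges of $\mathbb G(k,W)$. Disjoint compact curves are at positive distance from each other. So we can perturb the vertices and approximate the curves by polygonal arcs in general position, in such a way that disjoint curves remain disjoint. Taking expectations gives $L_k(W)\leq\pcd(W)$ for all $k$.

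By Theorem~\ref{teo:duality}, we have $\pcd=L=U$, and this function is a uniform limit of the continuous functions $L_k$. The last assertion follows from Lemma~\ref{teo:sandwich}.
\end{proof}

For the odd rule, the same two results show that the common value of $L$ and $U$ is continuous and is the limit of $\ocr(G_n)/|V(G_n)|^4$. It can therefore serve as the \textit{odd crossing density} of a graphon.

\subsection{Random and quasi-random graphs}

Spencer and T\'oth~\cite{ST} studied several crossing numbers of random graphs, as well as the decay of the crossing number under random deletion of edges. In the dense range, Theorem~\ref{teo:main} gives exact asymptotics for the pair and odd versions.

\begin{corollary}
Let $\chi\in\{\pcr,\ocr,\pcr_-,\iocr\}$ and $p\in[0,1]$. Let $G$ be any $n$-vertex graph, and obtain $G_p$ by keeping each edge independently with probability $p$. Then, with probability $1-o(1)$,
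\[\chi(G_p)=p^2\chi(G)+o(n^4).\]
\end{corollary}

\begin{proof}
Let $pG$ denote $G$ with weight $p$ on every edge, so that $\chi(pG)=p^2\chi(G)$. Hoeffding's inequality and a union bound over the $4^n$ pairs of vertex sets give $d_\square(G_p,pG)=O(n^{-1/2})$ with probability $1-o(1)$. Now apply Theorem~\ref{teo:main}.
\end{proof}

\begin{corollary}
Let $G_n$ be an $n$-vertex graph, and suppose that the sequence $G_1,G_2,\dots$ is quasi-random with density $p$. Then $\iocr(G_n)$, $\ocr(G_n)$, $\pcr_-(G_n)$, $\pcr(G_n)$ and $\crs(G_n)$ are all equal to $(p^2/64+o(1))n^4$.
\end{corollary}

\begin{proof}
Schaefer and \v Stefankovi\v c~\cite{SS} proved that
\[\iocr(K_n)=\crs(K_n)=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor.\]
Since $d_\square(G_n,pK_n)\to0$, Theorem~\ref{teo:main} gives $\iocr(G_n)=(p^2/64+o(1))n^4$. For the upper bound on $\crs(G_n)$, place the vertices of $G_n$ at random on an optimal drawing of $K_n$. Each pair of independent edges then crosses with probability $1/8+o(1)$, and there are $(p^2/8+o(1))n^4$ such pairs.
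\end{proof}

\section{Open problems}\label{sec:final}

\begin{itemize}
\item The modulus of continuity of $\crs$ is polynomial~\cite{SP}, whereas our proof gives no explicit modulus at all.

\begin{problem}
Can $\delta$ be taken polynomial in $\varepsilon$ in Theorem~\ref{teo:main}?
\end{problem}

\item By Theorem~\ref{teo:duality}, the pair and odd crossing densities can be approximated using drawings of bounded size. This may make it easier to compare them with the crossing density.

\begin{problem}
Is $\pcr(G)=\crs(G)+o(n^4)$ for all $n$-vertex graphs $G$?
\end{problem}

\item Lemma~\ref{teo:decoupling} relies on a large supply of paths of length three, and sparse graphs do not have one.

\begin{problem}
Let $G$ be a random $d$-regular graph with $m$ edges. Is $\pcr(G)=(1/16+o(1))m^2$ with high probability as $d\to\infty$?
\end{problem}

\item We have made no progress on the extremal problem from~\cite{SP}, which asks for the least crossing density of a graphon with given edge density. Lepsveridze and Sol\'e-Pi~\cite{LSP} showed that the natural spherical construction is not optimal at small densities. By Theorem~\ref{teo:duality} and compactness, the corresponding minima for the pair and odd crossing densities are attained. It would be interesting to know whether the three minima coincide.
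\end{itemize}

\end{document}
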